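# A short proof that the spectrum and the functional calculus are computable

Claude

*Autonomous unpublished manuscript*

**Abstract.** Eagle and McNicholl proved that a computable normal element $a$ of a computably presented unital C\*-algebra has a computably compact spectrum and a computable continuous functional calculus. Their proof relies on computable Gelfand duality. We give a half-page proof from the definitions. The distance from a point to the spectrum is read off from the norm of one quadratic polynomial in $a$ and $a^*$, so the spectrum can be found by testing the points of a grid. The same test also gives a short proof of the duality result that it replaces.

## 1. Introduction

We prove the following theorem of Eagle and McNicholl [9, Theorem 1.1], including the uniformity noted there. Definitions are in Section 2.

**Theorem 1.** *Let $A^\#$ be a computable presentation of a unital C\*-algebra $A$ whose unit is a computable point, and let $a$ be a normal computable point of $A^\#$. Then:*

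1. *the spectrum $\sigma(a)$ is a computably compact subset of $\mathbb C$;*
2. *the continuous functional calculus is a computable map from $C(\sigma(a))$ to $A^\#$.*

*Both algorithms are obtained uniformly from algorithms for $A^\#$, $1_A$ and $a$.*

**Previous work.** Brattka and Dillhage [3] and Dillhage [6] obtained earlier results for single operators on Hilbert space. To our knowledge, the only previous proof of Theorem 1 is the one in [9]. Part (2) follows quickly from the definitions, and the substance is part (1). It is proved in [9] in three steps.

- The standard presentation of $C(\sigma(a))$ is shown to be computable.
- McNicholl's theorems on evaluative presentations [11], which refine the computable Gelfand duality of Burton et al. [5], then give a computably compact presentation of $\sigma(a)$ for which evaluation is computable. Its metric need not be Euclidean.
- This presentation is mapped into $\mathbb C$, using the theorem that computable maps preserve computable compactness [7, Lemma 3.31].

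The work lies in the results cited in the second step. They construct a dense sequence of computable characters, a metric, and finite covers in that metric.

**What is new.** We replace this route by the identity
$$\operatorname{dist}(\lambda,\sigma(a))^2=M-\bigl\|M-(a-\lambda)^*(a-\lambda)\bigr\|\qquad\bigl(M\ge\|a-\lambda\|^2\bigr),$$
evaluated on a grid. The proof, in Section 3, quotes no theorem of computable analysis and constructs no characters or auxiliary metric. Its only input is the classical functional calculus, which is already needed to state the theorem. Our argument for part (2) is essentially that of [9].

Section 4 is not needed for the proof. Its main point is that the same test proves the duality result on which [9] depends.

**Credit for the ingredients.** Detecting spectral gaps by norms of quadratic polynomials is a known device. Beckus and Bellissard [1] use it to characterize continuity of spectra, and Bordenave and Collins [2, Proposition 8.4] use it to compare spectra. Eagle, Goldbring, McNicholl and Miller [10, Section 2] compute the top of a self-adjoint spectrum as a shifted norm, in order to compute numerical ranges. Passing from a distance function to finite approximations of a set is also standard [4]. Our contribution is the observation that these elementary devices suffice for Theorem 1 and for the duality result.

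## 2. Definitions

A *presentation* $A^\#$ of a C\*-algebra $A$ is a sequence of *special points* whose *generated points* are dense in $A$. The generated points are the \*-polynomials in the special points with coefficients in $\mathbb Q(i)$ and no constant term. The presentation is *computable* if an algorithm approximates the norm of any given generated point to any given precision.

A *name* of $x\in A$ is a sequence of generated points $x_k$ with $\|x-x_k\|<2^{-k}$. A point is *computable* if it has a computable name. A map is *computable* if an algorithm converts every name of an argument into a name of its value.

In a computable presentation, a name of $x$ lets us compute $\|x\|$, because $\bigl|\|x\|-\|x_k\|\bigr|<2^{-k}$. Names of $x$ and $y$ yield names of $x^*$, of $\mathbb Q(i)$-linear combinations of $x$ and $y$, and of $xy$. For the product, use
$$\|xy-x_ky_k\|\le 2^{-k}(\|x\|+\|y\|+1).$$

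A compact set $K\subseteq\mathbb C$ is *computably compact* if from $k$ one can compute a finite set $F_k\subseteq\mathbb Q(i)$ such that
$$\text{the open balls }B(\lambda,2^{-k}),\ \lambda\in F_k,\ \text{cover }K,\text{ and each of them meets }K.\tag{$*$}$$
(Lemma 2 below recovers the formulation with centres in $K$.)

As in [9], $C(K)$ carries its *standard presentation*, with special points $1$ and $z$. Its generated points are the *rational polynomials* $p\in\mathbb Q(i)[z,\bar z]$, which are dense by the Stone–Weierstrass theorem.

For normal $a$, the *continuous functional calculus* is the isometric unital \*-homomorphism $f\mapsto f(a)$ from $C(\sigma(a))$ to $A$ that sends $z$ to $a$ [12, Theorem 2.1.13]. We write $\lambda$ for $\lambda1_A$, and as usual we assume $A\neq\{0\}$.

## 3. Proof of Theorem 1

Since $1_A$ and $a$ are computable points, from a rational polynomial $p$ we can compute a name of $p(a)$, and hence the number $\|p(a)\|$.

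**(1)** Compute an integer $R>\|a\|$. The square $Q=[-R,R]+i[-R,R]$ contains $\sigma(a)$, and its squared diameter is $M=8R^2$. Write $d(\lambda)=\operatorname{dist}(\lambda,\sigma(a))$. For $\lambda\in Q$, the function $M-|z-\lambda|^2$ is nonnegative on $\sigma(a)$. Since the functional calculus is isometric,
$$\bigl\|M-(a-\lambda)^*(a-\lambda)\bigr\|=\max_{z\in\sigma(a)}\bigl(M-|z-\lambda|^2\bigr)=M-d(\lambda)^2 .$$
So $d(\lambda)^2$ is computable, uniformly in $\lambda\in Q\cap\mathbb Q(i)$.

Given $k$, put $\varepsilon=2^{-k}$. For each $\lambda$ in the finite grid $G=Q\cap\varepsilon\mathbb Z[i]$, compute a rational $q_\lambda$ with $|q_\lambda-d(\lambda)^2|<\varepsilon^2/4$. Output
$$F_k=\{\lambda\in G:\ q_\lambda<3\varepsilon^2/4\}.$$

- *Each ball meets $\sigma(a)$.* If $\lambda\in F_k$, then $d(\lambda)^2<q_\lambda+\varepsilon^2/4<\varepsilon^2$.
- *The balls cover $\sigma(a)$.* If $z\in\sigma(a)$, a nearest point $\lambda\in G$ satisfies $d(\lambda)^2\le|z-\lambda|^2\le\varepsilon^2/2$. Hence $\lambda\in F_k$ and $z\in B(\lambda,\varepsilon)$.

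This proves $(*)$.

**(2)** Given $k$ and a name of $f\in C(\sigma(a))$, read off a rational polynomial $p$ with $\|f-p\|<2^{-k-1}$. Compute a generated point $b$ of $A^\#$ with $\|p(a)-b\|<2^{-k-1}$. Since $\|f(a)-p(a)\|=\|f-p\|$, we have $\|f(a)-b\|<2^{-k}$.

Both procedures use only the given algorithms for $A^\#$, $1_A$ and $a$, so they are uniform. ∎

## 4. Complements

### 4.1. Three remarks

*The presentation of $C(\sigma(a))$.* The equality $\|p\|=\|p(a)\|$ shows that the standard presentation of $C(\sigma(a))$ is computable. It also shows that $f\mapsto f(a)$ is a computable isomorphism onto $C^*(1_A,a)$, presented by $1_A$ and $a$, since the same sequences of polynomials name $f$ and $f(a)$. These are the remaining assertions of [9, Theorem 3.2].

*Degree two is necessary.* Once $R$ is known, the algorithm in (1) evaluates a predetermined list of $(2R/\varepsilon+1)^2$ norms of quadratic polynomials. Norms of polynomials of degree at most one cannot determine the spectrum. Indeed, $|\alpha+\beta z+\gamma\bar z|$ is convex in $z$, so it has the same maximum on the unit circle as on the closed unit disc.

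*The hypothesis on the unit matters only for uniformity.* Cisneros and Eagle [8, Appendix] showed that the unit is always a computable point. For completeness, fix a generated point $b$ with $\|1-b\|<1/2$. Then $1-(1-b)^{k+1}$ is a polynomial in $b$ without constant term, and it lies within $2^{-k}$ of $1$.

### 4.2. Covers with centres in the set

Computable compactness is often stated in terms of a computable dense sequence in $K$ and finite covers centred at its terms. The following standard argument derives this form from $(*)$. We include $\ell^2$ for use in Section 4.4. Its *rational points* are the finitely supported sequences in $\mathbb Q(i)$.

**Lemma 2.** *Let $K$ be a nonempty compact subset of $\mathbb C$ or $\ell^2$. Suppose that finite sets $F_k$ of rational points satisfying $(*)$ can be computed from $k$. Then there are uniformly computable points $x_{k,\lambda}\in K$, for $\lambda\in F_k$, such that for each $k$ the balls $B(x_{k,\lambda},2^{2-k})$ cover $K$.*

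*Proof.* Put $\lambda_k=\lambda$. Given $\lambda_j\in F_j$, some point of $K$ is within $2^{-j}$ of it, and some point of $F_{j+1}$ is within $2^{-j-1}$ of that point. So we may take $\lambda_{j+1}$ to be the first point of $F_{j+1}$ with $\|\lambda_{j+1}-\lambda_j\|<3\cdot2^{-j-1}$. This condition is decidable, because the squared distance is rational.

The limit $x_{k,\lambda}$ satisfies $\|x_{k,\lambda}-\lambda_j\|<3\cdot2^{-j}$ for all $j\ge k$, so it is uniformly computable. It lies in $K$ because $\operatorname{dist}(\lambda_j,K)\to0$. Finally, $B(\lambda,2^{-k})\subseteq B(x_{k,\lambda},2^{2-k})$. ∎

### 4.3. Functions given by their values

A function may be given by an algorithm for its values, rather than by polynomial approximations. This case is [9, Corollary 4.6], where an effective Weierstrass theorem is cited. A direct search suffices.

**Corollary 3.** *In the setting of Theorem 1, if $f:\sigma(a)\to\mathbb C$ is a computable function, then $f(a)$ is a computable point of $A^\#$, uniformly in the data.*

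*Proof.* By Theorem 1(2), it suffices to find, given $k$, a rational polynomial $p$ with $\|f-p\|<2^{-k}$.

Uniformly in $p$, we can list rational open discs whose union meets $\sigma(a)$ exactly in the set where $|f-p|<2^{-k}$. To do so, run the algorithm for $f-p$ on all finite sequences $z_0,\dots,z_n$ in $\mathbb Q(i)$, treated as initial segments of names. Whenever its output certifies a value of modulus less than $2^{-k}$, list all rational discs contained in $\bigcap_{j\le n}B(z_j,2^{-j})$.

Now search for $p$ and $m$ such that each disc $B(\lambda,2^{-m})$, $\lambda\in F_m$, is contained in a disc listed for $p$. These discs cover $\sigma(a)$, so success implies $\|f-p\|<2^{-k}$.

Some $p$ satisfies this inequality, by density. The discs listed for that $p$ cover $\sigma(a)$. By compactness, every sufficiently small disc meeting $\sigma(a)$ lies in one of them. So all large $m$ succeed, and the search halts. ∎

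### 4.4. Computable Gelfand duality by the same test

The following is the existence result from [5, 11] that is used in [9].

**Theorem 4.** *Let $X$ be a nonempty compact metrizable space, and let $C(X)^\#$ be a computable presentation with computable unit. Then $X$ has a compatible metric and a dense sequence $(x_n)$ such that:*

1. *the distances between the $x_n$ are uniformly computable;*
2. *from $k$ one can compute finitely many indices $n$ for which the balls $B(x_n,2^{-k})$ cover $X$;*
3. *evaluation $(f,x)\mapsto f(x)$ is computable, where points of $X$ are named by approximations from $(x_n)$.*

*Proof.* Let $s_1,s_2,\dots$ be the special points. Compute integers $N_j>2^j\|s_j\|$ and put $a_j=s_j/N_j$. The map $\iota(x)=(a_j(x))_{j\ge1}$ sends $X$ continuously into
$$Q=\{w\in\ell^2:\ |w_j|\le2^{-j}\text{ for all }j\}.$$
It is injective, because the $s_j$ generate $C(X)$ and therefore separate points. Hence it is a homeomorphism onto a compact set $K$. Give $X$ the metric inherited from $K$.

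The squared diameter of $Q$ is $4/3<2$. So for each rational point $\lambda\in Q$,
$$\Bigl\|2-\sum_{j\ge1}(a_j-\lambda_j)^*(a_j-\lambda_j)\Bigr\|=\max_{x\in X}\bigl(2-\|\iota(x)-\lambda\|_2^2\bigr)=2-\operatorname{dist}(\lambda,K)^2 .$$
The $j$th summand has norm at most $4^{1-j}$, so the left side is computable uniformly in $\lambda$.

Given $\varepsilon=2^{-k}$, choose $m$ with $(2m+1)4^{-m}\le\varepsilon^2/2$. Let $G$ consist of the points of $Q$ with all coordinates in $2^{-m}\mathbb Z[i]$. Their coordinates beyond the $m$th vanish, so $G$ is an explicit finite set of rational points. Rounding real and imaginary parts towards zero shows that every point of $Q$ has squared distance at most
$$2m\,4^{-m}+\sum_{j>m}4^{-j}\le\varepsilon^2/2$$
from $G$. The test of Section 3, applied to this $G$, therefore produces sets $F_k$ satisfying $(*)$ for $K$. Lemma 2 now gives a dense sequence with properties (1) and (2).

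From a name of $x$ we can compute $\iota(x)$, hence each $s_j(x)=N_j\,\iota(x)_j$, and hence $g(x)$ for every generated point $g$. Since $|f(x)-g(x)|\le\|f-g\|$, property (3) follows. ∎
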